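\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mrk}{\operatorname{mrk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\setminus}{\smallsetminus}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\Q{\mathbb{Q}}
\def\calB{\mathcal{B}}
\def\calD{\mathcal{D}}
\def\calM{\mathcal{M}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}
\def\calW{\mathcal{W}}
\def\lcro{\mathopen{[\![}}
\def\rcro{\mathclose{]\!]}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{claim}{Claim}

\title{Local linear dependence over skew fields:\\ the true size of Amitsur's bound}
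\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ additive maps from an abelian group to a vector space over a skew field, and
assume that their values at each point are linearly dependent. Amitsur's lemma (1965)
provides a non-trivial linear combination of these maps whose rank is bounded in terms of
$n$. In characteristic zero the optimal bound is $n-1$. The same bound has been claimed in
all characteristics, whereas the best one proved so far is $\binom{n}{2}$.

We show that the optimal bound is asymptotic to $n\log_2 n$, and we determine it to within
$n$ when $n$ is a power of $2$. We also show that a linear bound fails in every positive
characteristic. The upper bound comes from an estimate for the average nullity in an
additive group of matrices. The examples come from flat connections with coefficients in
Weyl algebras.

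We obtain the same asymptotics for the greatest minimal rank of a non-reflexive
$n$-dimensional space of additive maps. For linear maps over an algebraically closed field,
where Meshulam and \v Semrl had placed this number between $\lfloor n/2-\sqrt n\rfloor$ and
$n$, we prove that it equals $n-1$.
\end{abstract}

\section{Introduction}

\subsection{Local linear dependence and Amitsur's lemma}

Let $D$ be a skew field (possibly commutative), $V$ be a right vector space over $D$, and
$U$ be an abelian group. The additive maps from $U$ to $V$ form a right vector space
$\Hom(U,V)$ over $D$, with $(fd)(x):=f(x)d$. Its non-zero finite-dimensional subspaces will
be called \textbf{operator spaces}. The \textbf{rank} of $f\in\Hom(U,V)$ is the dimension of
the subspace of $V$ spanned by $f(U)$, and the \textbf{minimal rank} of an operator space
$\calS$ is
$$\mrk\calS:=\min\bigl\{\rk f\mid f\in\calS\setminus\{0\}\bigr\}.$$
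We call $\calS$ \textbf{locally linearly dependent (LLD)} if for each $x\in U$ there is some
$f\in\calS\setminus\{0\}$ with $f(x)=0$.

Amitsur \cite{Amitsur} based his theory of generalized polynomial identities on the following
lemma: an $n$-dimensional LLD space has minimal rank at most $\binom{n+1}{2}-2$. The
\emph{minimal rank problem} asks for the best possible bound. For $n\geq 2$, we denote by
$\alpha(n)$ the greatest minimal rank of an $n$-dimensional LLD space, all skew fields being
allowed. We write $\alpha_p(n)$ for the same quantity when $D$ is required to have
characteristic $p$.

For \emph{linear} maps over a \emph{commutative} field, the optimal bound is $n-1$. This is
due to Bre\v sar and \v Semrl \cite{BS} for infinite fields, and to Meshulam and \v Semrl
\cite{MS02} for finite ones. It is asserted in \cite[p.~452]{MS02} that this bound carries
over to Amitsur's setting. De Seguins Pazzis \cite[Section 3.3]{dSP} pointed out that the
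argument breaks down in positive characteristic. He repaired it in the special case that is
needed for the application in \cite{MS02}, and also in characteristic zero, so that
$\alpha_0(n)=n-1$. In general he could only extract from Amitsur's proof the upper bound in
$$n-1\leq\alpha(n)\leq\binom n2,$$
and he left open whether it can be lowered. To our knowledge, neither inequality has been
improved since.

A second minimal rank problem concerns reflexivity. An operator space $\calS$ is
\textbf{reflexive} if it contains every additive map $g:U\to V$ such that $g(x)\in\calS x$
for all $x\in U$. Let $\rho(n)$ be the supremum of the minimal ranks of the non-reflexive
$n$-dimensional operator spaces, over all skew fields. The literature deals mostly with the
variant in which the field is commutative and all maps, including $g$, are linear. There,
after work of Larson \cite{Larson}, Ding \cite{Ding}, and Li and Pan \cite{LiPan}, the bound
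$2n-2$ was established in \cite{MS04,dSPfinite}, and the cases of equality were described in
\cite{dSP} for fields with more than $n$ elements. For an algebraically closed field, and in
particular for the complex numbers, Meshulam and \v Semrl \cite{MS07} showed that the optimal
bound lies between $\lfloor n/2-\sqrt n\rfloor$ and $n$.

\subsection{Main results}

The growth of $\alpha$ turns out to be neither linear nor quadratic.

\begin{theo}\label{main}
The optimal bound in Amitsur's lemma satisfies
$$\alpha(n)=n\log_2 n+O(n\log\log n).$$
If $n\geq 2$ is a power of $2$, then
$$n\log_2 n-n<\alpha(n)<n\log_2 n.$$
\end{theo}

In particular $\alpha(4)\geq 5$, so the bound $n-1$ is false for four maps. The failure is not
confined to characteristic $2$:

\begin{theo}\label{mainp}
Let $p$ be a prime. Then $\alpha_p(n)<n\lceil\log_p n\rceil$ for all $n\geq 2$, and
$$\alpha_p(n)\geq\bigl(1-o(1)\bigr)\,n\,(\log_p n)^{1/(p-1)}\quad\text{as $n\to\infty$.}$$
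Hence, zero is the only characteristic in which Amitsur's lemma holds with a linear bound.
\end{theo}

For the reflexivity problem, we obtain the asymptotic answer over skew fields and the exact
answer over algebraically closed fields.

\begin{theo}\label{mainrefl}
For all $n\geq 2$, one has $\alpha(n)\leq\rho(n)<n\lceil\log_2 n\rceil+2n$. Therefore,
$\rho(n)=n\log_2 n+O(n\log\log n)$.
\end{theo}

\begin{theo}\label{mainclosed}
Let $\K$ be an algebraically closed field and let $n\geq 2$. Let $\calS$ be an
$n$-dimensional space of linear maps between $\K$-vector spaces, with $\mrk\calS\geq n$. Then
$\calS$ contains every linear map $g$ such that $g(x)\in\calS x$ for all $x$. Over every
field, this conclusion fails for some $n$-dimensional space with minimal rank $n-1$.
\end{theo}

Two questions are not settled here: the exact value of $\alpha(n)$, and the order of growth
of $\alpha_p(n)$ for a fixed odd prime $p$.

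\subsection{Additional definitions and notation}

We take the dual point of view advocated in \cite{dSP}. Given an operator space $\calS$ and
$x\in U$, we consider the $D$-linear map
$$\widehat x: f\in\calS\longmapsto f(x)\in V.$$
We say that $\calS$ is \textbf{$c$-LLD} when $\dim\Ker\widehat x\geq c$ for all $x\in U$. The
maps $\widehat x$ form an additive group but in general not a vector space over the center
of $D$, and this is the source of the difficulty. If $D$ has characteristic $p>0$, all
additive maps from $U$ to $V$ factor through $U/pU$. In that case we can and will assume
that $U$ is a vector space over $\F_p$.

A \textbf{Weyl algebra} over a commutative ring $C$ is a $C$-algebra presented by finitely
many pairs of generators $(y_j,\eta_j)$, with $\eta_jy_j-y_j\eta_j=1$, generators from
different pairs being required to commute. It is a domain if $C$ is one. In characteristic
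$p$, the elements $y_j^p$ and $\eta_j^p$ are central, so a Weyl algebra is a finitely
generated module over its center.

\subsection{Structure of the article}

Section \ref{prelim} collects three elementary lemmas. The upper bound for LLD spaces is
proved in Section \ref{upper}. Section \ref{lower}, which is the heart of the article,
contains the examples and the proofs of Theorems \ref{main} and \ref{mainp}. Reflexivity is
treated in Section \ref{refl}.

\section{Preliminary results}\label{prelim}

\subsection{The scalar extension lemma}

Let $t$ be a central indeterminate and $\calS\subset\Hom(U,V)$ be an operator space. A formal
Laurent series $f=\sum_i f_it^i$ with coefficients in $\calS$ defines an additive map
$x\mapsto\sum_i f_i(x)t^i$ from $U$ to $V((t))$. In this way, $\calS((t))$ is an operator
space over the skew field $D((t))$, with the same dimension as $\calS$. The kernel of
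$\widehat x$ on $\calS((t))$ is $(\Ker\widehat x)((t))$, so its dimension is unchanged too.

\begin{lemme}[Scalar extension lemma]\label{extension}
One has $\mrk\calS((t))\geq\mrk\calS$.
\end{lemme}

\begin{proof}
Up to a power of $t$, a non-zero $f\in\calS((t))$ reads $f_0+f_1t+\cdots$ with $f_0\neq0$.
Any non-trivial relation $\sum_j f(x_j)d_j=0$ can be scaled so that all the $d_j$ lie in
$D[[t]]$ and not all of them lie in $tD[[t]]$. Its constant term is then a non-trivial
relation between the vectors $f_0(x_j)$. Thus $\rk f\geq\rk f_0$.
\end{proof}

\subsection{The separation lemma}

The next two lemmas adapt a classical argument of Flanders \cite{Flanders} and of Bre\v sar
and \v Semrl \cite{BS}; see also \cite[Section 3.3]{dSP}.

\begin{lemme}\label{perturb}
Let $v_1,\dots,v_r,w_1,\dots,w_r$ be vectors of $V$, with $v_1,\dots,v_r$ linearly
independent. Then the vectors $v_i+w_i\lambda$ are linearly independent for all but finitely
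many central $\lambda\in D$.
\end{lemme}

\begin{proof}
After projecting onto the span of the $v_i$, it suffices to see that $I_r+\lambda N$ is
invertible for all but finitely many central $\lambda$, where $N$ is a given square matrix
over $D$. This holds because eigenvectors of $N$ for distinct central eigenvalues are
linearly independent.
\end{proof}

\begin{lemme}[Separation lemma]\label{separation}
Let $F$ be an infinite central subfield of $D$, let $S$ be an $n$-dimensional vector space
over $D$, and let $\calM$ be an $F$-vector space of $D$-linear maps from $S$ to $V$. Let
$s\geq1$, and assume that $\calM f$ spans a $D$-subspace of dimension at least $sn$ for every
$f\in S\setminus\{0\}$. Then there are $\varphi_1,\dots,\varphi_s$ in $\calM$ such that
$$(f_1,\dots,f_s)\in S^s\longmapsto\varphi_1(f_1)+\cdots+\varphi_s(f_s)$$
is injective.
\end{lemme}

\begin{proof}
Let $\varphi\in\calM$ have the greatest possible rank $r$. Assume that $r<n$, and take
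$f\in\Ker\varphi\setminus\{0\}$. Some $\psi\in\calM$ satisfies $\psi(f)\notin\im\varphi$.
Choose a basis $\varphi(f_1),\dots,\varphi(f_r)$ of $\im\varphi$. By Lemma \ref{perturb},
there is a non-zero $\lambda\in F$ for which $\psi(f)$ and the $r$ vectors
$(\varphi+\lambda\psi)(f_i)$ are linearly independent. All of them lie in the range of
$\varphi+\lambda\psi$, which contradicts the choice of $r$. Hence $\varphi_1:=\varphi$ is
injective. One concludes by induction on $s$, replacing $V$ with $V/\im\varphi_1$.
\end{proof}

In characteristic zero, take $F=\Q$, $s=1$, and let $\calM$ be the $\Q$-span of the maps
$\widehat x$. Clearing denominators, one recovers the known inequality $\alpha_0(n)\leq n-1$.

\section{The minimal rank problem in an LLD space (I): the upper bound}\label{upper}

Throughout this section, $\F_q$ is a finite subfield of the center of $D$, the group $U$ is a
vector space over $\F_q$, and $\calS$ is an $n$-dimensional operator space whose elements are
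$\F_q$-linear. In characteristic $p$, one can always take $q=p$.

\begin{theo}\label{uppertheo}
If $\calS$ is $c$-LLD, with $1\leq c<n$, then $\mrk\calS<n\lceil\log_q(n/c)\rceil$.
\end{theo}

For $q\geq n$ and $c=1$, this is the Bre\v sar--\v Semrl bound $n-1$. The theorem follows
from the fact that the average dimension of $\Ker\widehat x$ decays exponentially with
$(\mrk\calS)/n$.

\begin{lemme}[Average nullity lemma]\label{average}
Let $s\geq1$ be an integer such that $\mrk\calS\geq sn$. Then $U$ has a finite subspace $U_0$
such that every finite subspace $U_1$ of $U$ that includes $U_0$ satisfies
$$\frac1{\#U_1}\sum_{x\in U_1}\dim\Ker\widehat x\leq\frac n{q^s}\cdot$$
\end{lemme}

\begin{proof}[Proof of Theorem \ref{uppertheo}]
Set $s:=\lceil\log_q(n/c)\rceil$. If $\mrk\calS\geq sn$, the above average is at most $c$.
Yet each term is at least $c$, and the term for $x=0$ equals $n>c$.
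\end{proof}

\begin{proof}[Proof of Lemma \ref{average}]
We shall count leading monomials, as in the footprint bound of coding theory \cite{GH}, in
coordinates that are provided by the separation lemma.

Set $D':=D((t))$ and $\calS':=\calS((t))$. The field $F:=\F_q((t))$ is infinite and central
in $D'$. The map $x\mapsto\widehat x$ extends to an $F$-linear map $a\mapsto\widehat a$ from
$F\otimes_{\F_q}U$ to the space of $D'$-linear maps from $\calS'$ to $V((t))$. By Lemmas
\ref{extension} and \ref{separation}, there are $a_1,\dots,a_s$ in $F\otimes U$ such that
\begin{equation}\label{indep}
\forall(f_1,\dots,f_s)\in(\calS')^s,\quad
\sum_{j=1}^s\widehat{a_j}(f_j)=0\;\Rightarrow\;f_1=\cdots=f_s=0.
\end{equation}
In particular, the $a_j$ are linearly independent over $F$. We choose a finite subspace
$U_0$ such that they all belong to $F\otimes U_0$.

Let $U_1\supset U_0$ have finite dimension $k$. Extend $(a_1,\dots,a_s)$ to a basis
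$(a_1,\dots,a_k)$ of $F\otimes U_1$, and write $x=\sum_j\chi_j(x)a_j$ for $x\in U_1$. Then
$(\chi_1,\dots,\chi_k)$ is a basis of the $F$-vector space of all $\F_q$-linear maps from
$U_1$ to $F$. Each $\chi_j^q$ is such a map, and so it is a linear combination of
$\chi_1,\dots,\chi_k$.

Say that a monomial $\chi^\nu=\chi_1^{\nu_1}\cdots\chi_k^{\nu_k}$ is \textbf{reduced} when
all its exponents are less than $q$, and denote its degree by $|\nu|$. By the above, a
non-reduced monomial is a linear combination of reduced monomials of smaller degree. Every
function from $U_1$ to $F$ is polynomial, and there are $q^k$ reduced monomials. Hence the
reduced monomials form a basis of the space of these functions.

Let $W$ be the $D'$-vector space of all functions $w:U_1\to\calS'$ such that
$\widehat x(w(x))=0$ for all $x$. Its dimension is $\sum_{x\in U_1}\dim\Ker\widehat x$. Each
$w\in W$ has a unique expansion $w=\sum_\nu w_\nu\chi^\nu$ in reduced monomials, with
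$w_\nu\in\calS'$, and
\begin{equation}\label{kerneleq}
\sum_{j=1}^k\sum_\nu\widehat{a_j}(w_\nu)\,\chi_j\chi^\nu=0.
\end{equation}
Assume that $w\neq0$. Among the indices $\nu$ with $w_\nu\neq0$, choose one for which the
pair $(|\nu|,\nu_1+\cdots+\nu_s)$ is lexicographically maximal. We contend that
$\nu_1=\cdots=\nu_s=q-1$.

Suppose instead that $\nu_i<q-1$ for some $i\leq s$. Set $\mu:=\nu+\varepsilon_i$, where
$\varepsilon_1,\dots,\varepsilon_k$ are the unit multi-indices; then $\chi^\mu$ is reduced.
The non-reduced monomials in \eqref{kerneleq} have degree at most $|\mu|$, so they do not
contribute to the coefficient of $\chi^\mu$. This gives
$$\sum_{j\,:\,\mu_j>0}\widehat{a_j}(w_{\mu-\varepsilon_j})=0.$$
For $j>s$, the maximality of $\nu$ forces $w_{\mu-\varepsilon_j}=0$. Then \eqref{indep}
yields $w_\nu=w_{\mu-\varepsilon_i}=0$, a contradiction.

Thus, an element of $W$ is determined by its $q^{k-s}$ coefficients $w_\nu$ for which
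$\nu_1=\cdots=\nu_s=q-1$. It follows that $\dim W\leq nq^{k-s}$.
\end{proof}

\section{The minimal rank problem in an LLD space (II): the lower bound}\label{lower}

Our aim is the following result. Note that $r=s$ when $p=2$, in which case it matches the
upper bound $\mrk\calS<sn$ of Theorem \ref{uppertheo} to within $n$.

\begin{theo}\label{lowertheo}
Let $p$ be a prime, and $s$ and $c$ be positive integers. Set
$$r:=s+s^2+\cdots+s^{p-1}\quad\text{and}\quad n:=c\,p^r.$$
Over some skew field of characteristic $p$, there is an $n$-dimensional $c$-LLD operator
space $\calS$ with $\mrk\calS\geq(s-1)n+c$.
\end{theo}

Here is the idea. The linear equation $\mathrm du+\omega u=0$ has a non-zero solution when
$-\omega$ is a logarithmic derivative, and the logarithmic derivatives of commuting elements
add up. This produces additive groups of singular systems of equations. In a commutative
ring, such forms $\omega$ are closed, and this linear constraint keeps their span small. In a
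non-commutative ring, the constraint becomes $\mathrm d\omega+\omega\wedge\omega=0$, which is
not linear, and the span can be everything. We shall benefit from both features by using
infinitely many commuting copies of one non-commutative ring.

\subsection{Seeds and their operator spaces}

Let $A/K$ be a finite extension of commutative fields of characteristic $p$. Tensor products
are taken over $K$. Given a $K$-algebra $R$, a $K$-linear derivation $X$ of $A$ is extended
to $A\otimes R$ as $X\otimes\id$.

\begin{Def}
A \textbf{seed of type $(n,s,c)$} consists of such an extension $A/K$ of degree $n$, of
$K$-linear derivations $X_1,\dots,X_s$ of $A$ whose common kernel has dimension at least $c$
over $K$, of a $K$-algebra $R$, and of an element $\omega=(\omega_1,\dots,\omega_s)$ of
$(A\otimes R)^s=A^s\otimes R$, subject to the following conditions:
\begin{enumerate}
\item[(S1)] The $A$-algebra $A\otimes R$ is isomorphic to a Weyl algebra over a polynomial
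ring over $A$.
\item[(S2)] If $\calB$ is a basis of $A^s$ over $K$ and
$\omega=\sum_{b\in\calB}b\otimes r_b$, then the $sn$ elements $r_b$ are linearly independent
over $K$.
\item[(S3)] For each $\lambda\in\F_p\setminus\{0\}$, there is a non-zero
$u_\lambda\in A\otimes R$ such that $X_i(u_\lambda)+\lambda\,\omega_iu_\lambda=0$ for all
$i\in\lcro1,s\rcro$.
\end{enumerate}
\end{Def}

\begin{prop}\label{amplify}
If there is a seed of type $(n,s,c)$, then over some skew field of characteristic $p$ there
is an $n$-dimensional $c$-LLD operator space with minimal rank at least $(s-1)n+c$.
\end{prop}

\begin{proof}
We start with the skew field. Let $Z$ be the center of $R$, so that $A\otimes Z$ is the
center of $A\otimes R$. By (S1), the module $A\otimes R$ over $A\otimes Z$ has finitely many
generators, which can be taken in $R$. Applying a $K$-linear projection of $A$ onto $K$, we
see that they generate $R$ over $Z$. Set
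$$R_\infty:=\bigcup_kR^{\otimes k}\quad\text{and}\quad Z_\infty:=\bigcup_kZ^{\otimes k},$$
where $R^{\otimes k}$ is identified with $R^{\otimes k}\otimes1\subset R^{\otimes(k+1)}$.
Each $A\otimes R^{\otimes k}$ is again a Weyl algebra over a polynomial ring over $A$, whence
$A\otimes R_\infty$ is a domain. Let $D$ be obtained from $R_\infty$ by inverting the
non-zero elements of $Z_\infty$. It is a domain that is algebraic over a central subfield,
and so it is a skew field. The ring $E:=A\otimes D$ is a central localization of
$A\otimes R_\infty$. Hence it is a domain, and it has dimension $n$ as a right vector space
over $D$.

Let $A_0\subset A$ be the common kernel of the $X_i$. The map
$$X:v\in E\longmapsto\bigl(X_1(v),\dots,X_s(v)\bigr)\in E^s$$
is $D$-linear and vanishes on $A_0\otimes D$. Therefore, $V:=E^s/X(E)$ satisfies
$$\dim V\geq sn-(n-c).$$
A superscript $(j)$ will denote the copy of an element that is obtained by placing $R$ in the
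$j$-th tensor factor of $R_\infty$. Let $U$ be the group of all finitely supported sequences
$x=(x_j)_{j\geq1}$ in $\F_p$. For $x\in U$ and $v\in E$, set
$$\omega(x):=\sum_jx_j\,\omega^{(j)}\in E^s\quad\text{and}\quad
f_v(x):=\omega(x)\,v+X(E)\in V.$$
Then $v\mapsto f_v$ is a $D$-linear map from $E$ to $\Hom(U,V)$. We denote its range by
$\calS$.

\begin{claim}\label{fullrank}
For every non-zero $v\in E$, the vectors $\omega^{(j)}v$, for $j\geq1$, span $E^s$ over $D$.
\end{claim}

Indeed, let $\Lambda:E^s\to D$ be a linear form that vanishes at all these vectors.
Multiplying $v$ and $\Lambda$ by non-zero elements of $Z_\infty$, we can assume that, for
some $k$, we have $v\in A\otimes R^{\otimes k}$ and $\Lambda(bv)\in R^{\otimes k}$ for all
$b\in\calB$. Since $r_b^{(k+1)}$ commutes with $v$,
$$0=\Lambda\bigl(\omega^{(k+1)}v\bigr)=\Lambda\Bigl(\sum_{b\in\calB}bv\,r_b^{(k+1)}\Bigr)
=\sum_{b\in\calB}\Lambda(bv)\otimes r_b\quad\text{in $R^{\otimes k}\otimes R$.}$$
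By (S2), all the $\Lambda(bv)$ vanish. Now, $\calB$ is a basis of $E^s$ over $D$, and $bv=vb$
because $A$ is central in $E$. As $E$ is a domain, left multiplication by $v$ is a $D$-linear
automorphism of $E^s$. Thus the vectors $bv$ form a basis of $E^s$, and $\Lambda=0$. This
proves the claim.

It follows that $\rk f_v=\dim V>0$ for all non-zero $v\in E$. Hence $\dim\calS=n$ and
$\mrk\calS\geq(s-1)n+c$.

Finally, let $x\in U$, and set $u:=\prod_{j\,:\,x_j\neq0}u_{x_j}^{(j)}$, a non-zero element
of $E$. The subrings $A\otimes R^{(j)}$ of $E$ commute with one another, so the Leibniz rule
and (S3) give $X(u)=-\omega(x)u$. Then $\omega(x)ua=-X(ua)$ for all $a\in A_0\otimes D$. In
other words, $f_v(x)=0$ for all $v$ in the subspace $u\,(A_0\otimes D)$ of $E$, whose
dimension is at least $c$. Therefore, $\calS$ is $c$-LLD.
\end{proof}

\subsection{Construction of a seed of type $(p^r,s,1)$}\label{construction}

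We shall obtain $u_\lambda$ as a common null vector of commuting operators whose $p$-th
powers vanish. This is the mechanism behind Cartier's theorem on flat connections with zero
$p$-curvature \cite[Section 5]{Katz}. The work consists in making the equations depend
linearly on $\lambda$ while keeping a domain.

We need \textbf{Jacobson's formula} \cite{Jacobson}. Let $\delta$ and $G$ be elements of a
ring of characteristic $p$, and assume that $G$ belongs to a commutative subring that is
stable under $\ad\delta=[\delta,-]$. Then
\begin{equation}\label{jacobson}
(\delta+G)^p=\delta^p+G^p+(\ad\delta)^{p-1}(G).
\end{equation}

\paragraph{Step 1: The derivations.}
Let $\calW$ be the set of all words $w$ in the letters $1,\dots,s$ whose length $|w|$ lies in
$\lcro1,p-1\rcro$. It has $r$ elements. Set
$$A:=\F_p(z_w:w\in\calW)\quad\text{and}\quad K:=\F_p(z_w^p:w\in\calW)=\{a^p\mid a\in A\},$$
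so that $[A:K]=p^r$. Fix a basis $\calB$ of $A^s$ over $K$, and consider the polynomial ring
$$B:=A[\,t_b,\,y_w: b\in\calB,\ w\in\calW\,].$$
For the empty word, put $z_\emptyset=y_\emptyset=1$. For $i\in\lcro1,s\rcro$, we define two
derivations of $B$ by
$$X_i:=\sum_{0\leq|w|\leq p-2}z_w\frac{\partial}{\partial z_{iw}}\quad\text{and}\quad
Y_i:=\sum_{0\leq|w|\leq p-2}y_w\frac{\partial}{\partial y_{iw}}\cdot$$
The restrictions of $X_1,\dots,X_s$ to $A$ will be the derivations of the seed. For $p=2$,
we simply have $X_i=\partial/\partial z_i$ and $Y_i=\partial/\partial y_i$.

From now on, $\lambda$ denotes a non-zero element of $\F_p$.

\begin{claim}\label{foliation}
There are pairwise commuting derivations $\nabla_a$ of $B$, for $a\in\calW$, which depend on
$\lambda$ and have the following properties. Each $\nabla_a$ induces
$\partial/\partial z_a$ on $A$, annihilates the $t_b$, and has zero $p$-th iterate; moreover,
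$$\forall i\in\lcro1,s\rcro,\quad\sum_{0\leq|w|\leq p-2}z_w\nabla_{iw}=X_i+\lambda Y_i.$$
\end{claim}

\begin{proof}
We compute in the free associative $B$-algebra on $\xi_1,\dots,\xi_s$, modulo the monomials
of degree at least $p$. Derivations of $B$ act on the coefficients. Denoting by $\xi_w$ the
monomial associated with a word $w$, set
$$\mathbf z:=1+\sum_{w\in\calW}\lambda^{|w|}z_w\xi_w,\qquad
\mathbf y:=1+\sum_{w\in\calW}y_w\xi_w,\qquad
\mathbf z^{-1}\mathbf y=:1+\sum_{w\in\calW}y'_w\xi_w.$$
The $y'_w$ are deduced from the $y_w$ by an invertible affine substitution with coefficients
in $A$. Thus, $B$ is also the polynomial ring over $A$ in the $t_b$ and the $y'_w$. Let
$\nabla_a$ be the derivation that induces $\partial/\partial z_a$ on $A$ and annihilates all
these new variables. Such derivations commute, and their $p$-th iterates vanish.

From $X_i(\mathbf z)=\lambda\xi_i\mathbf z$ and $Y_i(\mathbf y)=\xi_i\mathbf y$, we get
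$$(X_i+\lambda Y_i)(\mathbf z^{-1}\mathbf y)
=-\lambda\,\mathbf z^{-1}\xi_i\,\mathbf y+\lambda\,\mathbf z^{-1}\xi_i\,\mathbf y=0.$$
Hence, both sides of the stated identity annihilate the $t_b$ and the $y'_w$. They also agree
on $A$.
\end{proof}

\paragraph{Step 2: A generic potential.}
Set $(f_1,\dots,f_s):=\sum_{b\in\calB}t_b\,b\in B^s$. For a word $w=i_1\cdots i_m$, write
$X_w:=X_{i_1}\circ\cdots\circ X_{i_m}$, with $X_\emptyset:=\id$. We define elements of $B$ by
$$\psi_m:=\sum_{l=1}^s\sum_{|w|=m}X_w(f_l)\,y_{wl}\quad\text{for $m\in\lcro0,p-2\rcro$,}$$
$$\phi_\lambda:=\sum_{m=0}^{p-2}(-1)^m\lambda^{p-1-m}\psi_m\quad\text{and}\quad
\theta_i:=f_i-X_i(\psi_{p-2}).$$
One has $Y_i(\psi_0)=f_i$, and $Y_i(\psi_m)=X_i(\psi_{m-1})$ for $m\in\lcro1,p-2\rcro$. The
following sum is therefore telescopic:
\begin{equation}\label{telescope}
(X_i+\lambda Y_i)(\phi_\lambda)=\lambda^pf_i+(-1)^{p}\lambda X_i(\psi_{p-2})
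=\lambda\,\theta_i.
\end{equation}
The last equality rests on $\lambda^p=\lambda$, and this is why our examples are additive
without being linear over an infinite field.

\paragraph{Step 3: Computing $p$-th powers.}
Let $\calD$ be the ring of formal differential operators with coefficients in $B$. It is the
free left $B$-module on the monomials in commuting symbols $\partial_a$ and $\eta_w$, for $a$
and $w$ in $\calW$, with the rules $[\partial_a,P]=\partial P/\partial z_a$ and
$[\eta_w,P]=\partial P/\partial y_w$ for $P\in B$. We view $X_i$, $Y_i$ and $\nabla_a$ as
elements of $\calD$; for instance,
$$\nabla_a=\partial_a+\sum_{w\in\calW}\nabla_a(y_w)\,\eta_w.$$
This identification preserves commutators. In $\calD$, we have
$$\nabla_a^p=\partial_a^p+\sum_{w\in\calW}\nabla_a(y_w)^p\,\eta_w^p.$$
Indeed, both sides have the same terms of order $p$, and both act as zero on $B$. Their
difference is then an operator of order less than $p$ that annihilates $B$, and evaluating it
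on monomials shows that it is zero.

Set $L_a:=\nabla_a+\nabla_a(\phi_\lambda)\in\calD$. As the $\nabla_a$ commute, so do the
$L_a$. By \eqref{jacobson}, and since the $p$-th iterate of $\nabla_a$ annihilates
$\phi_\lambda$,
\begin{equation}\label{pcurv}
L_a^p=\partial_a^p+\Psi_a(\lambda),\quad\text{where}\quad
\Psi_a(\lambda):=\nabla_a(\phi_\lambda)^p+\sum_{w\in\calW}\nabla_a(y_w)^p\,\eta_w^p.
\end{equation}
Note that $\Psi_a(\lambda)$ belongs to the commutative ring
$$C:=K[\,t_b^p,\,y_w^p,\,\eta_w^p:b\in\calB,\ w\in\calW\,].$$
By interpolation, there are elements $\Psi_{a,1},\dots,\Psi_{a,p-1}$ of $C$ such that
$$\forall\lambda\in\F_p\setminus\{0\},\quad
\Psi_a(\lambda)=\sum_{d=1}^{p-1}\lambda^d\,\Psi_{a,d}.$$

\paragraph{Step 4: The algebra $R$.}
We add new variables in order to cancel $\Psi_a(\lambda)$. Let $R_1$ be the Weyl algebra over
the polynomial ring $K[\,t_b,\tau_a:b\in\calB,\ a\in\calW\,]$ on the pairs $(y_w,\eta_w)$ and
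on new pairs $(h_a,e_a)$, for $w$ and $a$ in $\calW$. The ring $C$ is central in $R_1$. Set
$$g_a:=\sum_{d=1}^{p-1}\Psi_{a,d}\,z_a^{p-d}h_a^{d-1}\in A\otimes R_1.$$
The terms of this sum commute, whence $g_a^p\in C[h_a^p]$ is a central element of $R_1$. We
define $R$ as the quotient of $R_1$ by the relations
\begin{equation}\label{relation}
\tau_a=e_a^p+g_a^p+z_a^{p(p-1)}\tau_a^p\qquad(a\in\calW).
\end{equation}
In $A\otimes R$, we then set
$$\gamma_a:=e_a+g_a+z_a^{p-1}\tau_a\quad\text{and}\quad
\omega_i:=\theta_i+\sum_{0\leq|w|\leq p-2}\bigl(y_w\eta_{iw}+z_w\gamma_{iw}\bigr).$$
Neither $R$ nor $\omega=(\omega_1,\dots,\omega_s)$ depends on $\lambda$. It remains to check
the three conditions.

\begin{claim}\label{S1}
Condition \emph{(S1)} holds.
\end{claim}

\begin{proof}
In the Weyl algebra $A\otimes R_1$, we can replace each generator $e_a$ with
$e'_a:=e_a+z_a^{p-1}\tau_a$, because the added term is central. Relation \eqref{relation}
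then reads $\tau_a=(e'_a)^p+g_a^p$, and the right-hand side involves none of the variables
$\tau$. Eliminating these variables, we find that $A\otimes R$ is the Weyl algebra over
$A[\,t_b:b\in\calB\,]$ on the pairs $(y_w,\eta_w)$ and $(h_a,e'_a)$.
\end{proof}

\begin{claim}\label{S2}
Write $\omega=\sum_{b\in\calB}b\otimes r_b$. Then $1$ and the elements $r_b$ are linearly
independent over $K$. In particular, \emph{(S2)} holds.
\end{claim}

\begin{proof}
Let $\ell:A^s\to K$ be a $K$-linear form such that
$(\ell\otimes\id)(\omega)=\sum_b\ell(b)r_b$ belongs to $K$. We must show that $\ell=0$. Fix
$b\in\calB$. The variable $t_b$ enters $g_a$ only through its $p$-th power. Therefore,
$\partial/\partial t_b$ induces a derivation of $R$, whose $A$-linear extension annihilates
all the $\gamma_a$. The definition of the $\theta_i$ now gives
$$\frac{\partial\omega}{\partial t_b}=b+\sum_{w\in\calW}b_w\,y_w\quad
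\text{for some $b_w\in A^s$.}$$
Thus, $\ell(b)+\sum_w\ell(b_w)y_w=0$ in $R$. By the proof of Claim \ref{S1}, the elements $1$
and $y_w$ are linearly independent, and so $\ell(b)=0$.
\end{proof}

\begin{claim}\label{S3}
Condition \emph{(S3)} holds.
\end{claim}

\begin{proof}
We let $A\otimes R$ act on itself by left multiplication, and we let $\partial_a$ act on it
as $(\partial/\partial z_a)\otimes\id$. This defines in particular an action of $\calD$, in
which $\partial_a^p$ acts as zero. Consider the operators
$$T_a:=L_a+\lambda\gamma_a\qquad(a\in\calW).$$
The element $\gamma_a$ is a polynomial in $z_a$, $h_a$ and $e_a$ whose coefficients are
central in $R$. For $a'\neq a$, it therefore commutes with $L_{a'}$ and with $\gamma_{a'}$.
Hence the $T_a$ commute.

Write $T_a=\delta+G$, with $\delta:=L_a+\lambda e_a$ and
$G:=\lambda(g_a+z_a^{p-1}\tau_a)$. As $L_a$ commutes with $e_a$, identity \eqref{pcurv} gives
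$$\delta^p=\Psi_a(\lambda)+\lambda e_a^p,\quad\text{while}\quad
G^p=\lambda\bigl(g_a^p+z_a^{p(p-1)}\tau_a^p\bigr).$$
The element $G$ lies in the commutative ring generated by $C$, $\tau_a$, $z_a$ and $h_a$. The
derivation $\ad\delta$ annihilates $C$ and $\tau_a$, and it maps $z_a$ to $1$ and $h_a$ to
$\lambda$. So it stabilizes that ring, and Wilson's theorem yields
$$(\ad\delta)^{p-1}\bigl(z_a^{p-d}h_a^{d-1}\bigr)=(p-1)!\,\lambda^{d-1}=-\lambda^{d-1}.$$
Thus $(\ad\delta)^{p-1}(G)=-\Psi_a(\lambda)-\lambda\tau_a$. By \eqref{jacobson} and
\eqref{relation},
$$T_a^p=\lambda\bigl(e_a^p+g_a^p+z_a^{p(p-1)}\tau_a^p-\tau_a\bigr)=0.$$
Finitely many commuting nilpotent operators on a non-zero space have a common non-zero null
vector. Let $u_\lambda\in A\otimes R$ be such a vector for the $T_a$. By Claim
\ref{foliation} and \eqref{telescope},
$$\sum_{0\leq|w|\leq p-2}z_wT_{iw}
=X_i+\lambda Y_i+\lambda\theta_i+\lambda\sum_{0\leq|w|\leq p-2}z_w\gamma_{iw}
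=X_i+\lambda\,\omega_i.$$
This operator annihilates $u_\lambda$, as required.
\end{proof}

Since the $X_i$ annihilate $K$, we have obtained a seed of type $(p^r,s,1)$.

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{lowertheo}]
By Proposition \ref{amplify}, it suffices to turn the seed of Section \ref{construction} into
one of type $(c\,p^r,s,c)$. Set
$$K':=\F_{p^c}(z_w^p:w\in\calW)\quad\text{and}\quad
A':=K'\otimes A=\F_{p^c}(z_w:w\in\calW).$$
Then $[A':K]=c\,p^r$. We extend the $X_i$ to $K'$-linear derivations of $A'$. Their common
kernel includes $K'$, which has dimension $c$ over $K$.

The extension $K'/K$ is cyclic. Let $\sigma$ be the automorphism of $K'\otimes R^{\otimes c}$
that acts on $K'$ as a generator of the Galois group and permutes the $c$ factors $R$
cyclically. Let $R'$ be its $K$-algebra of fixed points. By Galois descent,
$K'\otimes R'=K'\otimes R^{\otimes c}$. It follows that
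$$A'\otimes R'=A'\otimes R^{\otimes c},$$
and this identification is compatible with the $X_i$ since they are $K'$-linear. Hence (S1)
holds for $R'$, and (S3) holds for $\omega':=\omega^{(1)}$ with the elements
$u_\lambda^{(1)}$.

To check (S2), take a basis $(\zeta_1,\dots,\zeta_c)$ of $K'$ over $K$, and write
$r_b^{(1)}=\sum_l\zeta_l\,r'_{b,l}$ with $r'_{b,l}\in R'$. The $r'_{b,l}$ are the coordinates
of $\omega'$ in the basis $(\zeta_lb)$ of $(A')^s$. Applying the powers of $\sigma$, we see
that their $K'$-span contains $r_b^{(j)}$ for all $b\in\calB$ and $j\in\lcro1,c\rcro$. The
latter $c\,\#\calB$ elements are linearly independent over $K'$, by Claim \ref{S2}. Hence so
are the $c\,\#\calB$ elements $r'_{b,l}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{mainp}]
Theorem \ref{uppertheo} gives $\alpha_p(n)<n\lceil\log_pn\rceil$ for every prime $p$. As
$\alpha_0(n)\leq n-1$, we get $\alpha(n)<n\lceil\log_2n\rceil$. If $n=2^s$, Theorem
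\ref{lowertheo} gives $\alpha(n)\geq(s-1)n+1$.

Next, $\alpha_p$ is non-decreasing. Indeed, let $\calS\subset\Hom(U,V)$ be an LLD space with
minimal rank $m$. The maps
$$(x,y)\in U\times D^m\longmapsto\bigl(f(x),yd\bigr)\in V\times D^m,\quad
\text{for $f\in\calS$ and $d\in D$,}$$
form an LLD space with dimension $\dim\calS+1$ and minimal rank $m$.

Now, let $n$ be large. Take the greatest $s$ for which $r=s+\cdots+s^{p-1}$ satisfies
$p^r\leq n/\log n$, and set $c:=\lfloor n/p^r\rfloor$. Then $n-n/\log n\leq c\,p^r\leq n$,
whence
$$\alpha_p(n)\geq\alpha_p(c\,p^r)\geq(s-1)\,n\Bigl(1-\frac1{\log n}\Bigr).$$
As $n\to\infty$, we have $s\sim(\log_pn)^{1/(p-1)}$. For $p=2$ we have, more precisely,
$s=\log_2n-\log_2\log n+O(1)$. Both theorems follow.
\end{proof}

\section{The minimal rank problem in a non-reflexive space}\label{refl}

\subsection{The bordering lemma}

One usually passes from a non-reflexive space to an LLD space by adding an operator. The
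following construction goes in the other direction, by adding a coordinate to the target
space.

\begin{lemme}[Bordering lemma]\label{border}
Let $\calS\subset\Hom(U,V)$ be an operator space, $\ell:\calS\to D$ be a linear form, and
$\mu:U\to D$ be a non-zero additive map. Assume that $\ell(\Ker\widehat x)\neq\{0\}$ whenever
$\mu(x)\neq0$. Then the maps
$$\widetilde f:x\in U\longmapsto\bigl(f(x),\mu(x)\ell(f)\bigr)\in V\times D,\quad
\text{for $f\in\calS$,}$$
form an operator space $\widetilde\calS$ with $\dim\widetilde\calS=\dim\calS$ and
$\mrk\widetilde\calS\geq\mrk\calS$. The map $g:x\mapsto(0,\mu(x))$ lies outside
$\widetilde\calS$, and yet $g(x)\in\widetilde\calS x$ for all $x\in U$.
\end{lemme}

\begin{proof}
The map $f\mapsto\widetilde f$ is linear and injective, and it does not decrease ranks. If
$g=\widetilde f$, then $f=0$ and hence $g=0$, which is false. Let $x\in U$. If $\mu(x)=0$,
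then $g(x)=0$. Otherwise, some $f\in\Ker\widehat x$ satisfies $\ell(f)=1$, and then
$g(x)=\widetilde f(x)$.
\end{proof}

\subsection{The case of skew fields}

\begin{prop}\label{hyperplane}
Let $n\geq2$, and let $\calS$ be a hyperplane of an $(n+1)$-dimensional LLD space $\calT$.
Then $\mrk\calS<2n$ in characteristic zero, and $\mrk\calS<n\lceil\log_pn\rceil+2n$ in
characteristic $p>0$.
\end{prop}

\begin{proof}
We combine Lemma \ref{average} with the classical use of a pair of separating vectors
\cite{Ding}. Set $s:=1$ in characteristic zero, and $s:=\lceil\log_pn\rceil+1$ in
characteristic $p$. Assume that $\mrk\calS\geq(s+1)n$. By the upper bounds on $\alpha_0$ and
$\alpha_p$, the space $\calS$ is not LLD. So we can choose $x\in U$ such that $\widehat x$ is
injective on $\calS$, and then $g\in\calT\setminus\calS$ such that $g(x)=0$. Let
$\pi:V\to V/\calS x$ be the canonical projection. The operator space $\pi\calS$ has dimension
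$n$ and minimal rank at least $sn$.

Call $y\in U$ \textbf{good} when $\pi\circ\widehat y$ is injective on $\calS$. In that case
$x+y$ is good too. Since $\calT$ is LLD, there are then $f$ and $f'$ in $\calS$ with
$g(y)=f(y)$ and $g(x+y)=f'(x+y)$. As $g(x)=0$, subtracting gives $(f-f')(y)=f'(x)$. Applying
$\pi$, we find $f=f'$. Then $f(x)=0$, whence $f=0$. Thus, $g$ vanishes at every good element.

To reach the contradiction $g=0$, we show that the good elements generate $U$. In
characteristic zero, $\pi\calS$ is not LLD, so some $y_0$ is good. For any $y\in U$, Lemma
\ref{perturb} shows that $y+my_0$ is good for every large enough integer $m$. In
characteristic $p$, we apply Lemma \ref{average} to $\pi\calS$. Any given element of $U$ lies
in a finite subspace $U_1$ over which the average nullity of $\pi\circ\widehat y$ on $\calS$
is at most $np^{-s}\leq\frac12$. The nullity at $y=0$ is $n\geq2$, so more than half of the
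elements of $U_1$ are good, and they generate $U_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainrefl}]
If $g\notin\calS$ satisfies $g(x)\in\calS x$ for all $x$, then $\calS\oplus gD$ is LLD. The
upper bound therefore follows from Proposition \ref{hyperplane}.

Conversely, let $\calS$ be an $n$-dimensional LLD space with minimal rank $\alpha(n)$, and
let $\ell_1,\dots,\ell_n$ be the coordinate forms in a basis of $\calS$. The linear form
$\ell:=\sum_it^i\ell_i$ on $\calS((t))$ vanishes at no non-zero element of $\calS$. Hence it
is non-zero on every $\Ker\widehat x$. A suitable coordinate of a non-zero element of $\calS$
provides a non-zero additive map $\mu:U\to D$. Lemmas \ref{extension} and \ref{border},
applied to $\calS((t))$, give $\rho(n)\geq\alpha(n)$.
\end{proof}

\subsection{The case of algebraically closed fields}

For hyperplanes of LLD spaces over an algebraically closed field, the bound $n$ is attained
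\cite[Section 4.2]{dSP}. Hence, Theorem \ref{mainclosed} cannot be reached through local
linear dependence alone. We use instead the principle that quadrics of large rank form a
complete intersection with a small singular locus. Ananyan and Hochster \cite{AH} state it
for Serre's conditions $\mathrm R_\eta$ with $\eta\geq1$; we need its analogue for $\eta=0$.

\begin{proof}[Proof of Theorem \ref{mainclosed}]
Let $\calS$ consist of linear maps from $U$ to $V$, with $\mrk\calS\geq n$, and let $g$ be a
linear map with $g(x)\in\calS x$ for all $x$. Assume first that $U$ and $V$ are
finite-dimensional, and set $N:=\dim U+\dim V$. To a linear map $f:U\to V$, we attach the
quadratic form
$$Q_f:(x,y)\in U\times V^\star\longmapsto y(f(x)).$$
Let $(f_1,\dots,f_n)$ be a basis of $\calS$. Denote by $I$ the ideal generated by
$Q_{f_1},\dots,Q_{f_n}$, and by $Z$ its zero set.

The differential of $Q_f$ vanishes at $(x,y)$ if and only if $f(x)=0$ and $y\circ f=0$. These
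conditions define a subspace of dimension $N-2\rk f$. Letting $f$ range over the projective
space of $\calS$, we see that the set $\Sigma$ of the points at which the differentials of
$Q_{f_1},\dots,Q_{f_n}$ are linearly dependent satisfies
$$\dim\Sigma\leq(n-1)+(N-2n)<N-n.$$
Every irreducible component of $Z$ has dimension at least $N-n$, and so none is included in
$\Sigma$. By the Jacobian criterion, $I$ defines a generically reduced scheme of codimension
$n$. This scheme is a complete intersection, so it has no embedded component, and therefore
$I$ is a radical ideal \cite[Chapter 18]{Eisenbud}. The assumption on $g$ implies that $Q_g$
vanishes on $Z$. By the Nullstellensatz, $Q_g\in I$. Comparing degrees, we see that $Q_g$ is
a linear combination of the $Q_{f_i}$, that is, $g\in\calS$.

In the general case, assume that $g\notin\calS$. Consider the pairs formed by a
finite-dimensional subspace $U_0$ of $U$ and a quotient map $\pi:V\to V_0$ with
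$\dim V_0<\infty$. The Zariski-closed sets
$\{f\in\calS:\rk(\pi\circ f_{|U_0})<n\}$ form a downward directed family with intersection
$\{0\}$, so one of them equals $\{0\}$. Enlarging $U_0$ and $V_0$, we can also make
$f\mapsto\pi\circ f_{|U_0}$ injective on $\calS\oplus\K g$. The images of $\calS$ and $g$
then contradict the finite-dimensional case.

Finally, let $\K$ be any field and $U:=\K^n$. The maps $f_a:x\mapsto a\wedge x$, for
$a\in U$, form an $n$-dimensional space, and $f_x(x)=0$ for all $x$. Lemma \ref{border}
applies with $\ell(f_a):=a_1$ and $\mu(x):=x_1$. It yields the $n$-dimensional space
$\widetilde\calS$ of all linear maps
$$x\in U\longmapsto(a\wedge x,\;a_1x_1)\in(U\wedge U)\times\K,\quad\text{for $a\in U$,}$$
together with the linear map $g:x\mapsto(0,x_1)$, which satisfies
$g(x)\in\widetilde\calS x$ for all $x$ and does not belong to $\widetilde\calS$. For
$a\neq0$, the displayed map has rank $n-1$ if $a_1=0$, and rank $n$ otherwise. Hence
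$\mrk\widetilde\calS=n-1$.
\end{proof}

\end{document}
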